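\documentclass[a4paper]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}

\newcommand{\qed}{\raisebox{-.8ex}{$\Box$}}
\newenvironment{bew}{\noindent{\bf Proof.}}{\hfill\qed\medskip}
\newenvironment{defi}{\par\medskip\noindent{\bf Definition}\ }{\par\medskip}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bF}{{\bf F}}
\newcommand{\wt}{\widetilde}

\title{On Free Bol Loops and Finite Simple Bol Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that neither finiteness nor simplicity forces any new identity on Bol loops.
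Free Bol loops and free Bruck loops are residually finite $p$-loops for every prime $p$, and free Bol loops of exponent $2$ are residually finite $2$-loops. In particular, the word problem for free Bol loops and for free Bruck loops is solvable.

Moreover, every finite Bol loop embeds into a finite simple Bol loop, which can be chosen of odd order if the given loop has odd order. Finally, the finite simple Bol loops of exponent $2$ whose enveloping group $G$ satisfies $G/O_2(G)\cong\PGL_2(5)$ generate the variety of all Bol loops of exponent $2$, and every finite $2$-group occurs inside $O_2(G)$ for one of these loops.
\end{abstract}

\section{Introduction}

Consider the following situation in a finite group $G$.
\medskip\\
{\bf Hypothesis (A)}
{\sl $G$ is generated by a normal subset $K$ which consists of $1$ and of involutions, and $K$ is a transversal to a subgroup $H$ of $G$.}
\medskip\\
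The factor group $G/O_2(G)$ is then severely restricted, while little is known about $O_2(G)$. The question behind this paper is whether the restrictions on $G/O_2(G)$ are the beginning of a classification. It is best stated in the language of loops.

Let $(X,\circ)$ be a loop and $K$ the set of its right translations $\rho_y:x\mapsto x\circ y$. The group $G=\la K\ra$ is the {\em enveloping group} of $X$. We call $X$ a {\em Bol loop} if
\[ ((x\circ y)\circ z)\circ y=x\circ((y\circ z)\circ y)\quad\mbox{for all }x,y,z\in X, \]
and a {\em Bruck loop} if in addition $(x\circ y)^{-1}=x^{-1}\circ y^{-1}$. Hypothesis (A) describes the finite Bol loops of exponent $2$, which are Bruck loops. The following is known about the finite simple loops in these three varieties.
\begin{itemize}
\item Bruck loops of odd order are soluble \cite{Gl2}, and a finite simple Bruck loop has prime order or $2$-power exponent \cite{AKP}.
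\item For a finite Bruck loop of $2$-power exponent, $G/O_2(G)$ is a direct product of groups $\PGL_2(q)$ with $q=9$ or $q\ge5$ a Fermat prime. This is due to Baumeister, Stein and Stroth \cite{BSS,S,BS2}, who built on work of Aschbacher \cite{Asch}.
\item There is a simple Bol loop of exponent $2$ and order $96$ \cite{Nag2,BS1}. It belongs to an infinite family with $O_2(G)$ elementary abelian \cite{Nag2}.
\item Certain exact factorizations of groups yield simple Bol loops, among them a non-associative one of odd order \cite{Nag1}.
\end{itemize}
Baumeister and Stein ask in \cite{BS2} for the detailed structure of the simple Bruck loops, and the same question arises for Bol loops. Two basic parts of it are to find the subloops of the finite simple loops, and to find the identities which they satisfy. We settle both parts for Bol loops, and the second for Bol loops of exponent $2$.

The first step is to approximate free loops by finite ones.

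\begin{thm}\label{Free}
Let ${\cal V}$ be one of the following varieties:
\begin{itemize}
\item[(a)] the Bol loops,
\item[(b)] the Bol loops of exponent $2$,
\item[(c)] the Bruck loops.
\end{itemize}
Let $p$ be a prime, with $p=2$ in case (b), and let $S$ be a finite subset of a free loop $F$ of ${\cal V}$. Then there is a homomorphism, injective on $S$, from $F$ to a finite loop in ${\cal V}$ whose order is a power of $p$.
\end{thm}

The second theorem says that there is no restriction at all on the subloops of the finite simple Bol loops.

\begin{thm}\label{Embedding}
Let $Y$ be a finite Bol loop with enveloping group $G_Y$, and let $p,q$ be distinct primes with $q\nmid|G_Y|$. Then $Y$ embeds into a finite simple Bol loop $X$ such that every prime divisor of $|X|$ divides $pq|G_Y|$.
\end{thm}

The loops produced in the proof of Theorem~\ref{Embedding} are in general not Bruck loops. For Hypothesis (A) a different construction gives the following.

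\begin{thm}\label{ExpTwo}
Let $S$ be a finite subset of a free Bol loop $F$ of exponent $2$, and let $T$ be a finite $2$-group. Then there is a finite simple Bol loop $X$ of exponent $2$, with enveloping group $G$, such that the following holds.
\begin{enumerate}
\item[(1)] $G/O_2(G)\cong\PGL_2(5)$.
\item[(2)] Some homomorphism from $F$ to $X$ is injective on $S$.
\item[(3)] $T$ is isomorphic to a subgroup of $O_2(G)$.
\end{enumerate}
\end{thm}

So the description of $G/O_2(G)$ cannot be supplemented by a bound on the exponent or the derived length of $O_2(G)$, nor by any further loop identity, even for simple loops. The three theorems have the following consequences.

\begin{coro}\label{Laws}
Fix two distinct primes $p$ and $q$.
\begin{enumerate}
\item[(1)] An identity which holds in all simple Bol loops of order $p^aq^b$, $a,b\ge0$, holds in all Bol loops.
\item[(2)] An identity which holds in all finite simple Bol loops of exponent $2$ holds in all Bol loops of exponent $2$.
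\item[(3)] An identity which holds in all finite Bruck loops of $2$-power exponent holds in all Bruck loops.
\item[(4)] For each of the three varieties it is decidable whether a given identity holds in it.
\end{enumerate}
\end{coro}

\begin{coro}\label{Odd}
Every Bol loop of odd order embeds into a simple Bol loop of odd order.
\end{coro}

The closest earlier work on the free loops is that of Grishkov, Rasskazova and Souza dos Anjos \cite{GRS}. They give a normal form in the free Bol loop of exponent $2$, so \ref{Laws}(4) for that variety is theirs. We know of no earlier solution of the word problem in the other two varieties, and of no earlier proof of residual finiteness in any of the three. For absolutely free loops see \cite{Hig} and \cite{MPS}.

Several ideas are borrowed. Adjoining involutions one at a time, while keeping the two-point stabilizers trivial, is the method of Rips, Segev and Tent \cite{RST}. We record this process in graphs in the manner of Stallings \cite{Sta}, and we separate points by a form of the Magnus embedding. The main new tool is Lemma~\ref{Module}, which allows us to do all this inside finite loops. The construction for Theorem~\ref{Embedding} extends Nagy's use of exact factorizations \cite{Nag1}, with one of the two subgroups replaced by the translations of a loop. Theorem~\ref{ExpTwo} starts from the loop of order $96$. Case (c) of Theorem~\ref{Free} rests on a deep theorem of Jaikin-Zapirain \cite{JZ}. The classification of finite simple groups is not used.

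We do not decide whether the finite simple Bruck loops generate the variety of all Bruck loops, or whether every finite Bruck loop of $2$-power exponent embeds into one of them.

The paper is arranged as follows. Section~2 translates the three varieties into sets of involutions. Section~3 develops the two tools, covers and diagrams. The theorems are proved in Sections~4, 5 and 6, and the corollaries at the end of Section~6.

\section{Loops and sets of involutions}

Permutations and linear maps act on the right. The material of this section is essentially known, see \cite{Asch}, \cite{BS1} and \cite[Section 2]{BSS}.

\subsection{Sharply transitive sets}

Let $K$ be a sharply transitive set of permutations of a set $X$ with $1\in K$, and let $o\in X$. Then $X$ carries a unique loop structure with identity $o$ whose set of right translations is $K$. It is a Bol loop if and only if $klk\in K$ for all $k,l\in K$.

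In a Bol loop $\rho_x^n=\rho_{x^n}$ for all integers $n$, see \cite{Rob}. Hence in a finite Bol loop the order of an element divides the order of the loop. The two divisions are given by
\[ x/y=x\circ y^{-1},\qquad x\backslash y=(x^{-1}\circ(y\circ x))\circ x^{-1}. \]
So every loop word can be written with $1$, $\circ$ and inversion.

A congruence $\sim$ on a loop $X$ is the partition into the cosets of a normal subloop. The enveloping group permutes its classes. We call the kernel $N$ of this action the {\em kernel} of $\sim$. If $N$ is transitive on $X$, then there is only one class.

\begin{lemma}\label{Kernel}
Let $k,l\in K$ and $x,y\in X$. If $x\sim y$ and $xk\sim yl$, then $Nk=Nl$. In particular, $xk\sim x$ implies $k\in N$.
\end{lemma}

\begin{bew}
The maps $k$ and $l$ induce right translations of the factor loop which agree at one point. Such translations are equal.
\end{bew}

\subsection{Systems}

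\begin{defi}
Let the group $G$ act on a nonempty set $\Omega$, and let $\Lambda$ be a normal subset of $G$ with $\lambda^2=1$ for all $\lambda\in\Lambda$. We call $(G,\Omega,\Lambda)$
\begin{itemize}
\item a {\em complete system}, if for all $x,y\in\Omega$ exactly one element $\lambda(x,y)$ of $\Lambda$ maps $x$ to $y$;
\item a {\em bipartite system}, if $\Omega$ has a $G$-invariant partition into two parts $\Omega^+$ and $\Omega^-$ which are interchanged by every element of $\Lambda$, and for $x,y$ in different parts exactly one element $\lambda(x,y)$ of $\Lambda$ maps $x$ to $y$.
\end{itemize}
A {\em base} is a pair $(o,o')$ of points, with $o=o'$ in the complete case and with $o\in\Omega^+$, $o'\in\Omega^-$ in the bipartite case. The names of the two parts may be chosen freely.
\end{defi}

Given a base, set $\tau=\lambda(o,o')$. Then $\tau\Lambda$ contains $1$ and is sharply transitive on $\Omega$, respectively on $\Omega^+$. As $(\tau\lambda)(\tau\mu)(\tau\lambda)=\tau\mu^{\tau\lambda}$, we obtain a Bol loop with identity $o$, the {\em loop of the system}. Its operations are
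\begin{equation}\label{Ops}
x\circ y=x\,\lambda(o,o')\,\lambda(o',y),\qquad y^{-1}=o\,\lambda(o',y)\,\lambda(o,o').
\end{equation}

\begin{lemma}\label{Systems}
\begin{enumerate}
\item[(1)] The loops of bipartite systems are the Bol loops.
\item[(2)] The loops of complete systems are the Bruck loops.
\item[(3)] The loops of complete systems with $1\in\Lambda$ are the Bol loops of exponent $2$.
\end{enumerate}
\end{lemma}

\begin{bew}
Let $X$ be a Bol loop. For $a\in X$ let $\lambda_a$ be the involution of $X\times\{+,-\}$ which interchanges $(x,-)$ and $(x\circ a,+)$ for all $x$. As $\rho_a\rho_b^{-1}\rho_a\in K$, the set $\Lambda$ of all $\lambda_a$ is normal in $\la\Lambda\ra$. This gives a bipartite system, and its loop for the base $((1,+),(1,-))$ is $X$.

In the loop of a complete system $y^{-1}=y\tau$. As $\tau$ fixes $o$ and normalizes $\tau\Lambda$, it is an automorphism, so the loop is a Bruck loop. If $1\in\Lambda$, then $\tau=1$ and $y^{-1}=y$. Conversely, let $\iota$ be the inversion of a Bruck loop $X$. Then $\iota\rho_a\iota=\rho_a^{-1}$, so $\Lambda=\iota K$ consists of elements of square $1$ and is normal in $\la\Lambda\ra$. This is a complete system with loop $X$, and $\iota=1$ if $X$ has exponent $2$.
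\end{bew}

For Theorem~\ref{ExpTwo} we need a slightly wider notion.

\begin{defi}
Let $G$ be transitive on $\Omega$ and preserve a partition of $\Omega$ into {\em blocks}. Let $\Lambda$ be a normal set of elements of square $1$, with $1\in\Lambda$, which leaves every block invariant and is sharply transitive on it. Then we call $(G,\Omega,\Lambda)$ a {\em $2$-system}.
\end{defi}

In a $2$-system the elements of $\Lambda\setminus\{1\}$ have no fixed points. Each block, together with its stabilizer and $\Lambda$, is a complete system, and so carries a Bol loop of exponent $2$.

\section{Covers and diagrams}

In this section $p$ is a prime.

\subsection{A lemma on modules}

\begin{lemma}\label{Module}
Let $G$ be a finite group, $H\le G$, and $R_0\neq0$ a free $\FF_pG$-module of finite rank. Let $W_0$ be an $H$-submodule of $R_0$ with $W_0\cap W_0k=0$ for every involution $k\in G\setminus H$. Then there are a finite $\FF_pG$-module $V\ge R_0$, an $H$-submodule $W$ and a free $G$-submodule $A\ne0$ of $V$ such that
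\begin{enumerate}
\item[(1)] $W\cap R_0=W_0$,
\item[(2)] $V=W\oplus A$, and $V=W\oplus Wk$ for every involution $k\in G\setminus H$.
\end{enumerate}
\end{lemma}

\begin{bew}
Extend the scalars to the algebraic closure $\FF$ of $\FF_p$, keeping the notation. Let $R=R_0\oplus R_0^n$ with $n$ large, and identify $R_0$ with the first summand. Let ${\cal S}$ be the space of all $H$-endomorphisms of $R$ which vanish on $W_0$. We look for $\Phi\in{\cal S}$ such that
\begin{itemize}
\item[(i)] $R_0\cap\ker\Phi=W_0$,
\item[(ii)] $\Phi-\Phi^k$ is invertible for every involution $k\in G\setminus H$, where $\Phi^k=k\Phi k$.
\end{itemize}
Such a $\Phi$ is defined over a finite subfield of $\FF$. Over that subfield set
\[ V=R\oplus R,\qquad A=0\oplus R,\qquad W=\{(r,r\Phi):r\in R\}, \]
and place $R_0$ in $R\oplus0$. As $Wk$ is the graph of $\Phi^k$, we get (1) and (2) on regarding $V$ as a module over $\FF_p$.

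Condition (i), and condition (ii) for each single $k$, define Zariski open subsets of ${\cal S}$. So it suffices to satisfy them one at a time. For (i) notice that $R_0/W_0$ embeds into a free $\FF H$-module, hence into $R$ for large $n$.

Now fix $k$. Write $\partial\Phi=\Phi-\Phi^k$ and $E=H\cap H^k$. Then $k$ normalizes $E$. Choose a basis ${\cal B}$ of $R_0$ which is permuted freely by $G$. For an $H$-orbit $\xi$ on ${\cal B}$ let $e_\xi$ be the coordinate projection onto the span of $\xi$. Then $e_\xi^k$ is the projection onto the span of $\xi k$. Let $I$ be the set of pairs $(\xi,\eta)$ of orbits with $\xi\cap\eta k\ne\emptyset$. For such a pair $\xi\ne\eta$, as $k\notin H$, and $\xi\cap\eta k$ is a single $E$-orbit. Choose distinct scalars $s_\xi$ and set $D=\sum s_\xi e_\xi$. This is an $H$-endomorphism of $R_0$. As $\partial D$ acts on $\xi\cap\eta k$ as $s_\xi-s_\eta$, the map $\partial D$ is diagonal and invertible.
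\medskip\\
(a) {\em There is an $E$-endomorphism $\pi$ of $R_0$ with $W_0\pi=0$ and $\pi+\pi^k=1$.}

As $R_0$ is an injective $\FF E$-module and $W_0\cap W_0k=0$, some $E$-endomorphism $\pi_0$ of $R_0$ is zero on $W_0$ and the identity on $W_0k$. Then $\mu=1-\pi_0-\pi_0^k$ vanishes on $W_0$ and commutes with $E$ and $k$. Every $E\la k\ra$-orbit on ${\cal B}$ consists of two $E$-orbits. Select one of each two, and let $\theta$ be the coordinate projection onto the span of the selected orbits. Then $\theta+\theta^k=1$, and $\pi=\pi_0+\mu\theta$ is as required.
\medskip\\
(b) {\em For $i=(\xi,\eta)\in I$ set $\beta_i=e_\eta$. There are $H$-endomorphisms $\gamma_i$ of $R_0$ which vanish on $W_0$ and satisfy $\sum_i\partial\gamma_i\,\partial\beta_i=-1$.}

Set $\psi_i=\pi e_\xi e_\eta^k$. This is an $E$-endomorphism which vanishes on $W_0$, and $\sum\psi_i=\pi$. Let $\gamma_i=\sum_h h^{-1}\psi_ih$, where $h$ runs over representatives of the cosets $Eh$ in $H$. Then $\gamma_i$ is an $H$-endomorphism which vanishes on $W_0$. Its image lies in the span of $\xi$, so $\gamma_i\beta_i=0$. For $h\in H\setminus E$ the set $(\xi\cap\eta k)h$ lies in $\xi\setminus\eta k$, so $\gamma_i\beta_i^k=\psi_i$. Conjugating these two equations by $k$, we obtain
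\[ \partial\gamma_i\,\partial\beta_i=(\gamma_i-\gamma_i^k)(\beta_i-\beta_i^k)=-\psi_i-\psi_i^k . \]
Now sum over $i$ and use (a).
\medskip\\
(c) {\em Some $\Phi\in{\cal S}$ has $\partial\Phi$ invertible.}

Define $\Phi$ on $R_0\oplus R_0^I$ by
\[ \big(r,(r_i)_i\big)\Phi=\Big(\sum_i r_i\beta_i,\ (r\gamma_i+r_iD)_i\Big), \]
and let it act as $D$ on each remaining summand of $R$. Then $\Phi\in{\cal S}$. Suppose that $\partial\Phi$ annihilates $(r,(r_i)_i)$. Then $r_i=-r\,\partial\gamma_i(\partial D)^{-1}$. As the diagonal maps $\partial D$ and $\partial\beta_i$ commute, (b) gives
\[ 0=\sum_i r_i\,\partial\beta_i=r(\partial D)^{-1}. \]
So $r=0$ and all $r_i=0$.
\end{bew}

\subsection{Covers}

\begin{defi}
Let the finite group $G$ be transitive on $\Omega$, and let $H$ be the stabilizer of some point $o$. Let $V$ be a finite $\FF_pG$-module with an $H$-submodule $W$ and a free $G$-submodule $A\neq0$ which satisfy \ref{Module}(2). Let $\wt G=GV$ be the semidirect product and $\wt\Omega$ the set of right cosets of $\wt H=HW$ in $\wt G$. We call $(\wt G,\wt\Omega)$ a {\em $p$-cover} of $(G,\Omega)$.
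\end{defi}

Covers exist by \ref{Module} with $W_0=0$. The projection $\wt Hgv\mapsto og$ maps $\wt\Omega$ onto $\Omega$. Its fibres are the $V$-orbits, and the stabilizer in $V$ of a point above $og$ is $Wg$. For $M\subseteq G$ we write $M^V$ for the set of all $V$-conjugates of elements of $M$.

\begin{lemma}\label{Cover}
\begin{enumerate}
\item[(1)] $A$ acts regularly on every fibre.
\item[(2)] Let the involution $k\in G$ map $x\in\Omega$ to $y\ne x$, and let $\tilde x,\tilde y$ lie above $x,y$. Then exactly one element of $k^V$ maps $\tilde x$ to $\tilde y$.
\item[(3)] If $(G,\Omega,\Lambda)$ is a bipartite system, then so is $(\wt G,\wt\Omega,\Lambda^V)$.
\item[(4)] If $p=2$ and $(G,\Omega,\Lambda)$ is a $2$-system, then so is $(\wt G,\wt\Omega,A\cup(\Lambda\setminus\{1\})^V)$. Its blocks are the preimages of the blocks of $\Omega$.
\item[(5)] Let $p=2$, and suppose that $G\setminus H$ contains an involution. If $G$ is faithful on $\Omega$, then $\wt G$ is faithful on $\wt\Omega$. If $O^2(G)$ is transitive on $\Omega$, then $O^2(\wt G)$ is transitive on $\wt\Omega$.
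\end{enumerate}
\end{lemma}

\begin{bew}
(1) holds as $V=Wg\oplus A$ for all $g\in G$. In (2) we may assume $x=o$. We have $k^V=k\cdot V(1-k)$, and $V(1-k)=\{w-wk:w\in W\}$ is a complement to $Wk$. So $V(1-k)$ is regular on the fibre above $y$, which gives (2). Statements (3) and (4) follow from (1) and (2).

In (5) let $k\in G\setminus H$ be an involution. If $G$ is faithful, then the kernel of $\wt G$ lies in $W\cap Wk=0$. If $G=HO^2(G)$, then the $2$-group $\wt G/O^2(\wt G)$ is generated by the images of $H$ and $V$. As $V=W+Wk=W+[V,G]$, the group $\wt H$ maps onto its abelianization, and hence onto the $2$-group itself.
\end{bew}

By a cover of a system we mean the system given in (3) or (4).

\subsection{Diagrams}

We treat two cases together. In the {\em Bol case} a system is a bipartite system. In the {\em exponent $2$ case} it is a complete system with $1\in\Lambda$.

\begin{defi}
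A {\em diagram} is a finite connected graph $\Delta$ with labelled edges, such that every edge has two distinct ends and distinct edges at a common vertex have distinct labels. If there is an edge with label $t$ at $x$, then $xt$ denotes its other end.

The {\em pair graph} of $\Delta$ has as vertices the ordered pairs $(x,y)$ of distinct vertices of $\Delta$. Whenever $xt$ and $yt$ are defined, it has one edge with label $t$ between $(x,y)$ and $(xt,yt)$.

A {\em realization} of $\Delta$ in a $G$-set $\Omega$ assigns a point $f(x)\in\Omega$ to each vertex and an element $k_t\in G$ of square $1$ to each label, such that $f(xt)=f(x)k_t$ whenever $xt$ is defined. It is {\em faithful} if $f$ is injective. For a realization in a system or a $2$-system we require $k_t\in\Lambda$.
\end{defi}

We enlarge diagrams in two ways.
\begin{itemize}
\item[(I)] Join a new vertex $v$ to an old vertex $u$. The label of the edge may be new, or an old one which does not yet occur at $u$.
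\item[(II)] Take distinct vertices $x,y$ such that $(x,y)$ and $(y,x)$ lie in different components of the pair graph, and join them by an edge with a new label. In the Bol case $x$ and $y$ must have odd distance.
\end{itemize}
A diagram is {\em admissible} if it arises from a single vertex $o$ by such extensions. In the Bol case admissible diagrams are bipartite, and a realization in a system maps vertices at odd distance into different parts.

\begin{lemma}\label{Forest}
The pair graph of an admissible diagram is a forest.
\end{lemma}

\begin{bew}
In (I) every new edge of the pair graph has an end which involves $v$, and such an end has degree one. In (II) the pair graph gains a single edge, which joins two different components.
\end{bew}

Let $\Delta_0$ be the star with centre $o'$ and leaves $o,x_1,\dots,x_r$ in the Bol case, and the star with centre $o=o'$ and leaves $x_1,\dots,x_r$ in the exponent $2$ case. It is admissible. The next lemma shows that diagrams compute loop words.

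\begin{lemma}\label{Words}
Let $w_1,\dots,w_n$ be loop words in $r$ variables. Then one can construct an admissible diagram $\Delta\supseteq\Delta_0$ and vertices $v_1,\dots,v_n$ of $\Delta$ such that the following holds for every system.
\begin{enumerate}
\item[(1)] For every base and all elements $y_1,\dots,y_r$ of the corresponding loop there is a realization of $\Delta$ which maps $(o,o')$ to that base and $x_i$ to $y_i$.
\item[(2)] Every realization of $\Delta$ satisfies $f(v_j)=w_j(f(x_1),\dots,f(x_r))$ in the loop with base $(f(o),f(o'))$.
\end{enumerate}
\end{lemma}

\begin{bew}
Call an extension {\em forced} if it is of type (II), or of type (I) with an old label. A realization in a system extends over a forced extension: set $k_t=\lambda(f(x),f(y))$ in (II) and $f(v)=f(u)k_t$ in (I). Clearly (1) holds for $\Delta_0$, so it holds after any sequence of forced extensions.

Let $x,y,z$ be vertices of an admissible diagram, with $x,y$ at odd distance in the Bol case. We claim that forced extensions produce a vertex $v$ with
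\[ f(v)=f(z)\,\lambda(f(x),f(y)) \]
for every realization. If $x=y$, take $v=z$. Otherwise, after an extension (II) if necessary, $(x,y)$ and $(y,x)$ lie in the same component of the pair graph. By \ref{Forest} they are joined by a unique path. Interchanging the two coordinates reverses this path and fixes no vertex. So the path has a middle edge, from some $(a,b)$ to $(b,a)$. Let $t$ be its label, and let $t_1,\dots,t_m$ be the labels which precede it. Then
\[ k_{t_1}\cdots k_{t_m}k_tk_{t_m}\cdots k_{t_1} \]
lies in $\Lambda$ and maps $f(x)$ to $f(y)$, so it equals $\lambda(f(x),f(y))$. Follow the labels $t_1,\dots,t_m,t,t_m,\dots,t_1$ from $z$, using (I) whenever an edge is missing. The end $v$ of this walk is as claimed. In the Bol case it has odd distance from $z$.

By (\ref{Ops}), products and inverses are obtained by two applications of the claim. So (2) follows by induction on the length of the words.
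\end{bew}

It remains to find faithful realizations in finite systems. This is done by removing one coincidence at a time.

\begin{lemma}\label{Separate}
Let $\Delta$ be admissible, and let $\Delta'$ arise from $\Delta$ by an extension (I). Let the finite group $G$ be transitive on $\Omega$. Suppose that $\Delta'$ has a realization in $\Omega$ such that all $k_t$ are involutions and $f$ is injective on $\Delta$. Then $\Delta'$ has a faithful realization in some $p$-cover, with $\tilde k_t\in k_t^V$ for all $t$.
\end{lemma}

\begin{bew}
Let $H$ be the stabilizer of $f(o)$. Let ${\cal G}$ be the graph with vertex set $G$ which has, for each label $t$ of $\Delta'$, one edge with label $t$ between $g$ and $k_tg$. The group $G$ acts on ${\cal G}$ by right multiplication. Let $R_0$ be the free $\FF_pG$-module with one generator $b_t$ for each label, and set $c_t=b_t(1-k_t)$. We identify $c_tg$ with the edge from $k_tg$ to $g$ with label $t$. In this way the $1$-chains of ${\cal G}$ over $\FF_p$ form a submodule of $R_0$.

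Set $\omega(g)=f(o)g^{-1}$. Then $\omega(k_tg)=\omega(g)k_t$, and $\omega(gh)=\omega(g)$ for $h\in H$. Let ${\cal D}$ be the preimage of $\Delta$ in ${\cal G}$. That is, its vertices are the $g$ with $\omega(g)\in f(\Delta)$, and an edge with label $t$ belongs to ${\cal D}$ if $f^{-1}\omega$ maps its ends to the ends of an edge of $\Delta$ with label $t$. Here $f^{-1}$ is the inverse of $f|_\Delta$. The graph ${\cal D}$ is $H$-invariant. Let $W_0$ be the $H$-module of all $1$-chains of ${\cal D}$ whose boundary is supported on $H$.
\medskip\\
(1) {\em $W_0\cap W_0k=0$ for every involution $k\in G\setminus H$.}

As $H\cap Hk=\emptyset$, an element of $W_0\cap W_0k$ is a cycle supported on ${\cal D}\cap{\cal D}k$. For all $g$ we have $\omega(g)\ne\omega(gk)$. Hence
\[ g\mapsto\big(f^{-1}(\omega(g)),\,f^{-1}(\omega(gk))\big) \]
maps ${\cal D}\cap{\cal D}k$ to the pair graph of $\Delta$ and preserves labels. Consecutive edges of a circuit have distinct labels, so a circuit would be mapped to a closed walk without backtracking. This is impossible by \ref{Forest}. So ${\cal D}\cap{\cal D}k$ is a forest, and (1) follows.
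\medskip

Take $V,W,A$ from \ref{Module} and form the cover. Let $\tilde o$ be the coset $\wt H$, and let $\tilde k_t=k_t\cdot c_t$ be the conjugate of $k_t$ by $b_t$. For a sequence $w=t_1\dots t_m$ of labels write $\tilde k_w=\tilde k_{t_1}\cdots\tilde k_{t_m}$. Then
\[ \tilde k_w=g_0\cdot d(w),\quad\mbox{where } g_i=k_{t_{i+1}}\cdots k_{t_m}\mbox{ and } d(w)=\sum_{i=1}^m c_{t_i}g_i . \]
So $d(w)$ is the chain of the walk $g_0,g_1,\dots,g_m=1$ in ${\cal G}$. If $g_0\in H$, then $\omega(g_i)=f(o)k_{t_1}\cdots k_{t_i}$.
\medskip\\
(2) {\em The realization lifts to the cover.}

If $w$ is read along a closed walk at $o$ in $\Delta$, then $g_0\in H$ and $d(w)\in W_0$, so $\tilde k_w$ fixes $\tilde o$. For each vertex $x$ of $\Delta$ choose a walk $w_x$ from $o$ to $x$ in $\Delta$ and set $\tilde f(x)=\tilde o\,\tilde k_{w_x}$. This does not depend on the choice. If the new edge of $\Delta'$ joins $u$ to $v$ and has label $s$, set $\tilde f(v)=\tilde f(u)\tilde k_s$. We obtain a realization of $\Delta'$ with $\tilde f$ above $f$.
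\medskip\\
(3) {\em The lift is faithful.}

As $f$ is injective on $\Delta$, so is $\tilde f$. Suppose $\tilde f(v)=\tilde f(x)$ with $x$ in $\Delta$. Let $w$ consist of $w_u$, then $s$, and then $w_x$ reversed. Then $\tilde k_w\in\wt H$, so $g_0\in H$ and $d(w)\in W\cap R_0=W_0$. All letters of $w$ except the displayed $s$ give edges of ${\cal D}$. That letter gives an edge outside ${\cal D}$, because $s$ does not occur at $u$ in $\Delta$. So $d(w)\notin W_0$, a contradiction.
\end{bew}

\begin{prop}\label{Faithful}
Let $\Delta$ be an admissible diagram.
\begin{enumerate}
\item[(1)] In the Bol case, every finite bipartite system has an iterated $p$-cover in which $\Delta$ has a faithful realization.
\item[(2)] In the exponent $2$ case, every finite $2$-system with $\Lambda\ne\{1\}$ has an iterated $2$-cover in which $\Delta$ has a faithful realization inside one block.
\end{enumerate}
\end{prop}

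\begin{bew}
We use induction along the construction of $\Delta$, with all $k_t$ in $\Lambda\setminus\{1\}$. The case of a single vertex is trivial. In (2) the image of a realization always lies in one block, as diagrams are connected. At an extension (II) set $k_t=\lambda(f(x),f(y))$, which is not $1$ as $f(x)\ne f(y)$. At an extension (I) choose any $k_t\in\Lambda\setminus\{1\}$ if the label $t$ is new, set $f(v)=f(u)k_t$, and apply \ref{Separate} and \ref{Cover}(3),(4).
\end{bew}

\section{The Proof of Theorem~\ref{Free}}

The set $S$ involves only finitely many free generators, and we may map the others to $1$. So we assume that $F$ has finite rank $r\ge1$.

\subsection{Bol loops and Bol loops of exponent 2}

\begin{lemma}\label{Diagram}
In cases (a) and (b) there is an admissible diagram $\Delta$ with the following property. Every faithful realization of $\Delta$ in a system yields a homomorphism from $F$ to a loop of that system which is injective on $S$.
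\end{lemma}

\begin{bew}
Represent the distinct elements of $S$ by words $w_1,\dots,w_n$ and apply \ref{Words}. By \ref{Systems}, $F$ is the loop of a system. By \ref{Words} some realization in this system maps $v_j$ to $w_j$ for all $j$, so the $v_j$ are distinct. Given a faithful realization $f$ in another system, map the $i$-th generator of $F$ to $f(x_i)$. By \ref{Words}(2) the images of the $w_j$ are the distinct points $f(v_j)$.
\end{bew}

\noindent
{\bf Proof of Theorem~\ref{Free}(a) and (b).}
Let a group $\la k\ra$ of order $2$ act regularly on two points. With $\Lambda=\{k\}$ this is a bipartite system. In each of its iterated $p$-covers the stabilizer of $\Omega^+$ is a $p$-group. So \ref{Faithful}(1) and \ref{Diagram} give (a), and the enveloping group of the finite loop obtained is a $p$-group.

With $\Lambda=\{1,k\}$ we have a $2$-system with a single block. Its iterated $2$-covers are complete systems with $1\in\Lambda$ and $G$ a $2$-group. So \ref{Faithful}(2) and \ref{Diagram} give (b).
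\hfill\qed
\medskip\\
{\bf Remark.} This also gives a direct algorithm for the word problem. By \ref{Words} and \ref{Faithful}, two words are equal in $F$ if and only if the construction in \ref{Words} leads to the same vertex for both.

\subsection{Bruck loops}

In a general complete system the elements of $\Lambda$ may have fixed points, and covers are not available. We use the following theorem of Jaikin-Zapirain instead.

\begin{prop}\label{Jaikin}
{\rm\cite[Theorem 1.2]{JZ}}
Let $U_0$ be a free group of finite rank, $\ell$ a prime and $\bF$ the pro-$\ell$ completion of $U_0$. Let $U_0\le U_1\le\dots\le U_n$ be abstract subgroups of $\bF$ such that $U_{i+1}=\la U_i,B_i\ra$, where $B_i$ is a finitely generated abelian group and $U_i\cap B_i$ is a maximal abelian subgroup of $U_i$. Then $U_{i+1}$ is the free product of $U_i$ and $B_i$ amalgamated over $U_i\cap B_i$.
\end{prop}

We take $\ell=3$, and we let $a_1,\dots,a_r$ be a basis of $U_0$. Closed subgroups of $\bF$ are free pro-$3$ groups \cite{Ser1}. It follows that the centralizer of a nontrivial element of $\bF$ is abelian and malnormal.

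A group in which every element has a unique square root is a Bruck loop under
\begin{equation}\label{Root}
x\circ y=(yx^2y)^{1/2},
\end{equation}
with the same identity and inverses, see \cite{Gl1} and \cite[Section 4]{FKP}. This applies to $\bF$.

\begin{prop}\label{FreeBruck}
The elements $a_1,\dots,a_r$ freely generate a free Bruck loop in $(\bF,\circ)$.
\end{prop}

\begin{bew}
Let $\tau$ be the continuous automorphism of $\bF$ which inverts every $a_i$. The set $K$ of elements inverted by $\tau$ is a subloop. For a $\tau$-invariant subgroup $U$ let $U^+$ be the semidirect product $U\la\tau\ra$.

Let $y_1,\dots,y_r$ be elements of an arbitrary Bruck loop. By \ref{Systems} this is the loop of a complete system $(G,\Omega,\Lambda)$ with base $(o,o)$. Call $(U,\varphi)$ a {\em stage} if $U$ is the last term of a chain as in \ref{Jaikin}, $U$ is $\tau$-invariant, all abelian subgroups of $U$ are cyclic, and $\varphi:U^+\to G$ is a homomorphism such that
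\begin{itemize}
\item[(i)] $\varphi$ maps every involution of $U^+$ into $\Lambda$,
\item[(ii)] $\varphi(C_{U^+}(\tau))$ fixes $o$,
\item[(iii)] $o\varphi(a_i)=y_i$ for all $i$.
\end{itemize}
The group $U_0^+$ is the free product of the groups $\la\tau\ra,\la\tau a_1\ra,\dots,\la\tau a_r\ra$ of order $2$. So $\varphi(\tau)=\lambda(o,o)$ and $\varphi(\tau a_i)=\lambda(o,y_i)$ define a first stage.
\medskip\\
(1) {\em At every stage the map $x\mapsto o\varphi(x)$ on $K\cap U$ preserves inverses, and it preserves all products $x\circ y$ which lie in $U$.}

By (i) and (ii), $\varphi(\tau)=\lambda(o,o)$ and $\varphi(\tau y)=\lambda(o,o\varphi(y))$ for $y\in K\cap U$. So $\varphi(y)$ acts as the right translation by $o\varphi(y)$, which settles inverses. Moreover $\tau^{xy}=\tau yx^2y=\tau^{x\circ y}$. Hence $o\varphi(x\circ y)=o\varphi(x)\varphi(y)$ by (ii).
\medskip

Let $x,y\in K\cap U$ with $x\circ y\notin U$. We show that the stage extends to one which contains $x\circ y$. Set $u=yx^2y$. Then $u\ne1$, and $C_U(u)=\la c\ra$ is maximal abelian and malnormal in $U$. As $\tau$ inverts $u$, it inverts $c$. Write $u=c^m$. Then $m$ is odd, as $u^{1/2}\notin U$. Set $b=c^{1/2}\in K$ and $U'=\la U,b\ra$. Then $x\circ y=b^m$ and $U\cap\la b\ra=\la c\ra$. By \ref{Jaikin},
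\[ U'=U*_{\la c\ra}\la b\ra\quad\mbox{and so}\quad U'^+=U^+*_{D_0}D, \]
where $D=\la\tau,b\ra$ and $D_0=\la\tau,c\ra$ are infinite dihedral groups. The element $g=xyc^{(1-m)/2}$ of $U$ satisfies $\tau^g=\tau c=\tau^b$.
\medskip\\
(2) {\em All abelian subgroups of $U'$ are cyclic.}

Consider the action of $U'$ on its Bass--Serre tree \cite{Ser2}. By malnormality a nontrivial element fixes at most one edge at a vertex of type $U$, and the other vertices have degree $2$. So the fixed tree of a nontrivial element is finite. An abelian subgroup which does not act freely therefore preserves a finite subtree, fixes a vertex, and is cyclic. One which acts freely is a free group, and is cyclic as well.
\medskip\\
(3) {\em $\varphi$ extends to $U'^+$ such that (i) holds and $o\varphi(b)=o\varphi(g)$.}

Define $\varphi$ on $D=\la\tau\ra*\la\tau b\ra$ by keeping $\varphi(\tau)$ and setting $\varphi(\tau b)=\lambda(o,o\varphi(g))$. Both the old and the new definition map $\tau c=\tau^g=\tau^{\tau b}$ to the element of $\Lambda$ which fixes $o\varphi(g)$. So they agree on $D_0$. Every involution of $U'^+$ is conjugate into $U^+$ or to $\tau b$, which gives (i).
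\medskip\\
(4) {\em The extension satisfies (ii).}

The involutions of $D_0$ are the elements $\tau c^j=\tau^{b^j}$, $j\in\ZZ$. Set $o_j=o\varphi(b^j)$. We claim that
\[ z\in U^+\cup D\mbox{ and }(\tau c^j)^z=\tau c^l\quad\mbox{imply}\quad o_j\varphi(z)=o_l . \]
For $z\in D$ this holds as $b^jzb^{-l}\in C_D(\tau)=\la\tau\ra$. Let $z\in U^+$. Set $g_j=c^{j/2}$ for even $j$ and $g_j=gc^{(j-1)/2}$ for odd $j$. Then $g_j\in U$, $\tau^{g_j}=\tau c^j$ and $o\varphi(g_j)=o_j$. So $g_jzg_l^{-1}\in C_{U^+}(\tau)$, and the claim follows from (ii) for $U$.

Now let $h\in U'^+$ centralize $\tau$, and write $h=h_1\cdots h_n$ in reduced form. All the elements $\tau^{h_1\cdots h_i}$ lie in $D_0$. Indeed, if the $i$-th were the first one outside $D_0$, then $\tau^h$ would lie outside $D_0$ by the normal form theorem. Applying the claim $n$ times, we get $o\varphi(h)=o$.
\medskip

Thus $(U',\varphi)$ is a stage. Given two loop words, we reach in finitely many steps a stage which contains the values of all their subwords at $a_1,\dots,a_r$. By (1) and (iii), if the two words agree at $a_1,\dots,a_r$, then they agree at $y_1,\dots,y_r$.
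\end{bew}

\noindent
{\bf Proof of Theorem~\ref{Free}(c).}
The Magnus map $a_i\mapsto1+X_i$ embeds $\bF$ into the ring of power series in noncommuting variables $X_1,\dots,X_r$ over the $3$-adic integers \cite[I.1.5]{Ser1}. Square roots are given by the binomial series. So the subloop generated by the $1+X_i$ consists of series with rational coefficients. By \ref{FreeBruck} we may identify it with $F$.

Let $\mathfrak m$ be the ideal of series over $\QQ$ without constant term. Choose $n$ such that the elements of $S$ are distinct modulo $\mathfrak m^n$. The group $1+\mathfrak m/\mathfrak m^n$ has unique square roots, so it is a Bruck loop under (\ref{Root}). Take the coefficients of the nonconstant monomials as coordinates. Then this loop is $\QQ^d$ for some $d$, and its product and inversion are polynomial maps of the form
\[ x+y+(\mbox{terms of degree}\ge2),\qquad -x+(\mbox{terms of degree}\ge2). \]
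Let $N$ be a common denominator of their coefficients. Then $N\ZZ^d$ is a subloop. After dividing the coordinates by $N$, it becomes a loop on $\ZZ^d$ whose operations are integer polynomials.

The ring automorphism $X_i\mapsto NX_i$ moves the generators of $F$, and hence the whole image of $F$, into this subloop. Reduction modulo $p^m$ is a homomorphism from the loop on $\ZZ^d$ onto a Bruck loop of order $p^{md}$. For large $m$ the images of the elements of $S$ remain distinct.
\hfill\qed

\section{The Proof of Theorem~\ref{Embedding}}

We begin with a general construction.

\begin{lemma}\label{Twisted}
Let $Y'$ be a Bol loop with set of right translations $K'$, and let $\Gamma$ be a group of permutations of $Y'$ which is normalized by $K'$. Then the maps
\[ \rho(k,\gamma):(\sigma,y)\mapsto(k^{-1}\sigma\gamma,\ y\gamma^{-1}),\qquad k\in K',\ \gamma\in k\Gamma, \]
are the right translations of a Bol loop on $\Gamma\times Y'$ with identity $(1,1)$. The map $y\mapsto(1,y)$ embeds $Y'$ into this loop.
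\end{lemma}

\begin{bew}
The map $\rho(k,\gamma)$ sends $(\sigma,y)$ to $(\sigma',y')$ if and only if
\[ \gamma=\sigma^{-1}k\sigma'\quad\mbox{and}\quad(y'\sigma^{-1})k=y\sigma'^{-1}. \]
The second equation has a unique solution $k\in K'$, and the first then determines $\gamma\in k\Gamma$. So the set of these maps is sharply transitive. Moreover $\rho(1,1)=1$ and $\rho(k,\gamma)\rho(l,\delta)\rho(k,\gamma)=\rho(klk,\gamma\delta\gamma)$. Finally,
\[ \hat k:=\rho(k^{-1},k^{-1}):(\sigma,y)\mapsto(k\sigma k^{-1},yk) \]
induces $k$ on $\{1\}\times Y'$, which gives the embedding.
\end{bew}

Now let $Y,p,q$ be as in Theorem~\ref{Embedding}, and let $K_Y$ be the set of right translations of $Y$. Let $Q$ be the additive group of a finite field of characteristic $q$ which contains a primitive $p$-th root of unity. Let $P=\la c\ra$, of order $p$, act on $Q$ through this root, and let $C=QP$ be the semidirect product. Let $Y'=Y\times C$ be the direct product of loops. Then $K'=K_Y\times C$, and we regard $G_Y$ and $C$ as permutation groups on $Y'$.

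The sets $Y_u=Y\times Pu$, $u\in Q$, partition $Y'$, and $Q$ permutes them regularly. Let $B$ be the group of all permutations
\[ (y,au)\mapsto(yg_u,\ a\,a_{y,u}\,u)\qquad(y\in Y,\ a\in P,\ u\in Q), \]
where the $g_u\in G_Y$ and the $a_{y,u}\in P$ are arbitrary. So $B$ is the direct product of $|Q|$ copies of $P\wr G_Y$, one on each $Y_u$. It is a $q'$-group, it contains $G_Y$, and it is normalized by $C$. Set
\[ B_0=[B,Q]\quad\mbox{and}\quad\Gamma=B_0Q . \]
Then $\Gamma$ is normal in $BC$, so it is normalized by $K'$. By coprime action $B_0=[B_0,Q]$, and hence $B_0$ is the commutator subgroup of $\Gamma$. If $b\in B$ is supported on $Y_u$ and $1\ne v\in Q$, then $b(b^v)^{-1}\in B_0$ agrees with $b$ on $Y_u$. So $B_0$ induces the full group $P\wr G_Y$ on each $Y_u$.

Let $X_0$ be the loop on $\Gamma\times Y'$ from \ref{Twisted}, and let $G$ be its enveloping group. We regard $Y$, $C$ and $Y'$ as subloops of $X_0$.

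\begin{prop}\label{Collapse}
A congruence on $X_0$ which identifies two distinct elements of $Y$ has only one class.
\end{prop}

\begin{bew}
Let $N$ be the kernel of the congruence. By \ref{Kernel}, $\hat k\in N$ for some $k\in K_Y\setminus\{1\}$. For $\alpha,\beta\in\Gamma$ define $s(\alpha,\beta):(\sigma,y)\mapsto(\sigma\alpha,y\beta)$. This is an action of $\Gamma\times\Gamma$ on $X_0$, and
\[ s(\alpha,\beta)^{\hat l}=s(\alpha^{l^{-1}},\beta^l)\quad\mbox{for }l\in K'. \]
(1) {\em $s(B_0,B_0)\le G$.}

The group $G$ contains $\rho(1,\gamma)=s(\gamma,\gamma^{-1})$ for all $\gamma\in\Gamma$. Hence it contains
\[ \rho(1,\gamma)\rho(1,\delta)\rho(1,\gamma\delta)^{-1}=s(1,[\gamma,\delta]). \]
So $s(1,B_0)\le G$, and then $s(\beta,1)=\rho(1,\beta)s(1,\beta)\in G$ for $\beta\in B_0$.
\medskip\\
(2) {\em $\hat c\in N$.}

Choose $\beta\in B_0$ which acts as $c$ on $\{1\}\times P$ and trivially on the rest of $Y_1$. As $k$ moves the identity of $Y$, the element $\beta^k$ acts trivially on $\{1\}\times P$. By (1), $N$ contains $s(1,\beta(\beta^k)^{-1})$, and this element maps the identity of $X_0$ to $c$. Now apply \ref{Kernel}.
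\medskip\\
(3) {\em $s(B_0,B_0)\le N$, and every class meets $Y'$.}

For $u\in Q$ the group $N$ contains
\[ [s(u,u^{-1}),\hat c]=s([u,c^{-1}],[u^{-1},c]). \]
As $C_Q(c)=1$, each of the two coordinates runs through all of $Q$. Taking commutators with $s(B_0,1)$ and $s(1,B_0)$, and using $[B_0,Q]=B_0$, we get $s(B_0,B_0)\le N$. Thus $N\cap s(\Gamma,\Gamma)$ projects onto $\Gamma$ in the first coordinate, and every $N$-orbit meets $\{1\}\times Y'$.
\medskip\\
(4) {\em $Y'$ lies in a single class.}

The class of $1$ meets the group $C$ in a normal subgroup which contains $c$. So it contains $C$. Each $Y_u$ meets $C$, and $s(1,B_0)\le N$ is transitive on $Y_u$. This gives (4), and (3) and (4) prove the proposition.
\end{bew}

\noindent
{\bf Proof of Theorem~\ref{Embedding}.}
Let $M$ be a maximal proper normal subloop of $X_0$. Then $X=X_0/M$ is simple, and $Y$ embeds into $X$ by \ref{Collapse}. The order of $X$ divides $|\Gamma||Y||C|$, and every prime divisor of this number divides $pq|G_Y|$.
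\hfill\qed

\section{The Proof of Theorem~\ref{ExpTwo}}

Let $L=\PGL_2(5)$ act on the projective line $\Pi$, and let ${\cal I}$ be the class of the ten involutions outside $\PSL_2(5)$. These generate $L$ and have no fixed points on $\Pi$. Two of them, $z\mapsto2/z$ and $z\mapsto3/z$, interchange $0$ and $\infty$.

\subsection{The loop of order 96}

\begin{lemma}\label{Nagy}
{\rm\cite[Section 3]{Nag2}}
There is a group $G_Z$ with an elementary abelian normal subgroup $J_Z$ of order $32$ such that the following holds.
\begin{enumerate}
\item[(1)] $G_Z/J_Z\cong L$, and $J_Z$ is the permutation module $\FF_2\Pi$ modulo the constants. The group $J_0=[G_Z,J_Z]$ is a minimal normal subgroup of order $16$.
\item[(2)] $G_Z$ has a subgroup of index $96$ which maps onto a Borel subgroup of $L$, and a class ${\cal C}$ of involutions which maps onto ${\cal I}$, such that $J_0\cup{\cal C}$ is sharply transitive on the set $Z$ of cosets of that subgroup.
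\end{enumerate}
\end{lemma}

So $Z$ maps equivariantly onto $\Pi$, and $J_0$ is regular on each of the six fibres. Consequently the coset $J_Z\setminus J_0$ is also sharply transitive on each fibre. As $L$ fixes no nonzero vector of $J_Z$, every nonzero submodule of $J_Z$ contains $J_0$. In particular $G_Z$ is faithful on $Z$.

\subsection{Bundles}

\begin{defi}
A {\em bundle} is a quadruple $(G,\Omega,\Lambda_0,\Lambda_1)$ which arises from $(L,\Pi,\{1\},{\cal I})$ by finitely many $2$-covers, where at each step
\[ \wt\Lambda_0=A\cup(\Lambda_0\setminus\{1\})^V\quad\mbox{and}\quad\wt\Lambda_1=\Lambda_1^V . \]
\end{defi}

In a bundle $G$ maps onto $L$ with a $2$-group $J$ as kernel, and $\Omega$ maps onto $\Pi$. By \ref{Cover} and induction the following holds.
\begin{itemize}
\item[(B1)] $\Lambda_0\subseteq J$, and $(G,\Omega,\Lambda_0)$ is a $2$-system whose blocks are the preimages of the points of $\Pi$.
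\item[(B2)] $\Lambda_1$ is a normal set of involutions which maps onto ${\cal I}$. If $x,y\in\Omega$, and $a\in{\cal I}$ maps the image of $x$ to the image of $y$, then exactly one preimage of $a$ in $\Lambda_1$ maps $x$ to $y$.
\item[(B3)] $G$ is faithful and $O^2(G)$ is transitive on $\Omega$.
\end{itemize}
Let $J^\circ$ be the subgroup of $J$ generated by all products of two elements of $\Lambda_0\setminus\{1\}$.

\begin{prop}\label{Simple}
For every bundle there is a finite simple Bol loop $X$ of exponent $2$, with enveloping group $G_X$, such that $G_X/O_2(G_X)\cong L$, the group $J^\circ$ embeds into $O_2(G_X)$, and the loop of a block of $\Omega$ embeds into $X$.
\end{prop}

\begin{bew}
Let $G^*\le G\times G_Z$ consist of the pairs with equal images in $L$, and let $X\subseteq\Omega\times Z$ consist of the pairs with equal images in $\Pi$. Then $G^*$ acts faithfully on $X$. Set
\[ K=\big(\{1\}\times J_0\big)\ \cup\ \big((\Lambda_0\setminus\{1\})\times(J_Z\setminus J_0)\big)\ \cup\ \big((\Lambda_1\times{\cal C})\cap G^*\big). \]
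The use of the coset $J_Z\setminus J_0$ in the second set is what will make the loop simple.
\medskip\\
(1) {\em $(G^*,X,K)$ is a complete system with $1\in K$.}

Clearly $K$ is a normal set of elements of square $1$. Let $(x,z),(x',z')\in X$. If they lie above the same point of $\Pi$, then the first coordinate of an element of $K$ which maps one to the other is determined by (B1). It prescribes a coset of $J_0$, and this coset contains exactly one element which maps $z$ to $z'$. If they lie above different points, then exactly one element of ${\cal C}$ maps $z$ to $z'$, and (B2) gives exactly one first coordinate for it.
\medskip

Take any $(o,z_0)\in X$ as the identity. By \ref{Systems}, $X$ is a Bol loop of exponent $2$ with enveloping group $G_X=\la K\ra$. If $x$ lies in the block of $o$, then the right translation by $(x,z_0)$ has first coordinate $\lambda(o,x)$, and its second coordinate fixes $z_0$. So $x\mapsto(x,z_0)$ embeds the loop of that block. As $G$ is transitive on $\Omega$, that loop does not depend on $o$ up to isomorphism.

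The group $G_X$ maps onto $L$, and the kernel is a $2$-group. So this kernel is $O_2(G_X)$. It contains $(k,j)(k',j)=(kk',1)$ for $k,k'\in\Lambda_0\setminus\{1\}$ and $j\in J_Z\setminus J_0$, and hence it contains $J^\circ\times1$.
\medskip\\
(2) {\em $O^2(G_X)$ is transitive on $X$.}

As $G_X$ is normal of $2$-power index in $G^*$, we have $O^2(G_X)=O^2(G^*)$. This group projects onto $O^2(G)$, which is transitive on $\Omega$ by (B3). It acts nontrivially on the minimal normal subgroup $1\times J_0$ of $G^*$, and therefore contains it. As $J_0$ is transitive on the fibres of $Z$, (2) follows.
\medskip\\
(3) {\em $X$ is simple.}

Let $N$ be the kernel of a congruence which identifies two distinct points. If the image of $N$ in $L$ is nontrivial, then it contains $\PSL_2(5)$. In that case $G_X/N$ is a $2$-group, so $N$ is transitive by (2), and there is only one class.

Suppose that the image is trivial. By \ref{Kernel}, $N$ contains some $(k,j)\in K\setminus\{1\}$. This element lies in one of the first two sets in the definition of $K$, and in both cases $j\ne1$. So the projection of $N$ to $G_Z$ is a nonzero $L$-submodule of $J_Z$, and it contains $J_0$.

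Let $a_1\ne a_2$ be elements of ${\cal I}$ which interchange $0$ and $\infty$, with preimages $c_1,c_2\in{\cal C}$. Choose $y\in X$ above $0$, with second coordinate $z$. As $J_0$ is transitive on the fibre of $Z$ above $\infty$, there are points $x_1,x_2$ in the same $N$-orbit with second coordinates $zc_1$ and $zc_2$. The element of $K$ which maps $y$ to $x_i$ has image $a_i$ in $L$. By \ref{Kernel} these two elements are congruent modulo $N$. So $a_1=a_2$, a contradiction.
\end{bew}

\noindent
{\bf Proof of Theorem~\ref{ExpTwo}.}
As before we may assume that $F$ has finite rank. In a cover of a bundle $\wt\Lambda_0$ contains $\Lambda_0$ and $A$. Every element of $A$ is a sum of two nonzero elements of $A$, so $\wt J^\circ\ge J^\circ A$. As $A$ is a nonzero free module, $\wt J^\circ$ contains the regular wreath product of a group of order $2$ with $J^\circ$. By the Kaloujnine--Krasner embedding theorem and induction on $|T|$, there is a bundle with $\Lambda_0\ne\{1\}$ such that $T$ embeds into $J^\circ$. Further covers preserve this.

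Let $\Delta$ be the diagram from \ref{Diagram}. By \ref{Faithful}(2), after further covers $\Delta$ has a faithful realization in a block. So some homomorphism from $F$ to the loop of that block is injective on $S$. Now apply \ref{Simple}.
\hfill\qed
\bigskip\\
{\bf Proof of Corollary~\ref{Laws}.}
An identity which fails in one of the varieties gives two distinct elements of a free loop. In the Bol case they remain distinct in a finite Bol loop whose enveloping group is a $p$-group, by the proof of Theorem~\ref{Free}(a). Theorem~\ref{Embedding} embeds this loop into a simple one of order $p^aq^b$, which gives (1). Theorem~\ref{ExpTwo} gives (2), and Theorem~\ref{Free}(c) with $p=2$ gives (3).

For (4), notice that each variety is defined by finitely many identities. Enumerate their consequences, and at the same time enumerate the finite loops in the variety. By Theorem~\ref{Free} a given identity either appears in the first list or fails in a member of the second.
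\hfill\qed
\bigskip\\
{\bf Proof of Corollary~\ref{Odd}.}
If $|Y|$ is odd, then $K_Y$ is a twisted subgroup whose elements have odd order. By a theorem of Glauberman \cite[Theorem 14]{Gl2}, in the form given in \cite[Section 4]{FKP}, a finite group generated by such a set has odd order. So $|G_Y|$ is odd, and we apply Theorem~\ref{Embedding} with odd primes $p$ and $q$.
\hfill\qed

\begin{thebibliography}{Nag2}

\bibitem[Asch]{Asch} M. Aschbacher, On Bol loops of exponent 2, {\em J. Algebra} 288 (2005), 99--136.

\bibitem[AKP]{AKP} M. Aschbacher, M. K. Kinyon, J. D. Phillips, Finite Bruck loops, {\em Trans. Amer. Math. Soc.} 358 (2006), 3061--3075.

\bibitem[BS1]{BS1} B. Baumeister, A. Stein, Self-invariant 1-factorizations of complete graphs and finite Bol loops of exponent 2, {\em Beitr\"age Algebra Geom.} 51 (2010), 117--135.

\bibitem[BS2]{BS2} B. Baumeister, A. Stein, The finite Bruck loops, {\em J. Algebra} 330 (2011), arXiv:0908.2597.

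\bibitem[BSS]{BSS} B. Baumeister, A. Stein, G. Stroth, On Bruck loops of 2-power exponent, {\em J. Algebra} 327 (2011), arXiv:0908.2596.

\bibitem[FKP]{FKP} T. Foguel, M. K. Kinyon, J. D. Phillips, On twisted subgroups and Bol loops of odd order, {\em Rocky Mountain J. Math.} 36 (2006), 183--212.

\bibitem[Gl1]{Gl1} G. Glauberman, On loops of odd order, {\em J. Algebra} 1 (1964), 374--396.

\bibitem[Gl2]{Gl2} G. Glauberman, On loops of odd order II, {\em J. Algebra} 8 (1968), 393--414.

\bibitem[GRS]{GRS} A. Grishkov, M. Rasskazova, G. Souza dos Anjos, Free Bol loops of exponent two, arXiv:2203.00808.

\bibitem[Hig]{Hig} G. Higman, The lower central series of a free loop, {\em Quart. J. Math. Oxford} 14 (1963), 131--140.

\bibitem[JZ]{JZ} A. Jaikin-Zapirain, Free $\QQ$-groups are residually torsion-free nilpotent, {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 57 (2024), arXiv:2212.00402.

\bibitem[MPS]{MPS} J. Mostovoy, J. M. P\'erez-Izquierdo, I. P. Shestakov, On torsion-free nilpotent loops, arXiv:1610.06663.

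\bibitem[Nag1]{Nag1} G. P. Nagy, A class of simple proper Bol loops, {\em Manuscripta Math.} 127 (2008), 81--88.

\bibitem[Nag2]{Nag2} G. P. Nagy, A class of finite simple Bol loops of exponent 2, {\em Trans. Amer. Math. Soc.} 361 (2009), 5331--5343.

\bibitem[RST]{RST} E. Rips, Y. Segev, K. Tent, A sharply 2-transitive group without a non-trivial abelian normal subgroup, {\em J. Eur. Math. Soc.} 19 (2017), 2895--2910.

\bibitem[Rob]{Rob} D. A. Robinson, Bol loops, {\em Trans. Amer. Math. Soc.} 123 (1966), 341--354.

\bibitem[Ser1]{Ser1} J.-P. Serre, {\em Galois Cohomology}, Springer, 1997.

\bibitem[Ser2]{Ser2} J.-P. Serre, {\em Trees}, Springer, 1980.

\bibitem[Sta]{Sta} J. R. Stallings, Topology of finite graphs, {\em Invent. Math.} 71 (1983), 551--565.

\bibitem[S]{S} A. Stein, On Bruck loops of 2-power exponent, II, arXiv:0908.2737.

\end{thebibliography}

\end{document}
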